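\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\R}{\mathbb{R}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CB}{\mathcal{B}}
\newcommand{\CD}{\mathcal{D}}
\newcommand{\CI}{\mathcal{I}}
\newcommand{\CK}{\mathcal{K}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CN}{\mathcal{N}}
\newcommand{\CU}{\mathcal{U}}
\newcommand{\CX}{\mathcal{X}}
\newcommand{\FP}{\mathbf{P}}
\newcommand{\ga}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\de}{\delta}
\newcommand{\si}{\sigma}
\newcommand{\ka}{\kappa}
\newcommand{\ep}{\epsilon}
\newcommand{\pa}{\partial}
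\newcommand{\na}{\nabla}
\newcommand{\ls}{\lesssim}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\lin}{\mathrm{lin}}

\begin{document}
\title[Non-cutoff Boltzmann equation with infinite energy]{Infinite-energy perturbations and sharp time decay for the non-cutoff Boltzmann equation in the whole space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the global Maxwellian is stable for the non-cutoff Boltzmann equation in $\R^3$ under perturbations whose energy density may be infinite at every point. The Fourier transform of the datum is small in $(L^1_\xi\cap L^p_\xi)L^2_v$ with a weight $\br v^k$, where $k>\frac32+2s+\max\{\ga,0\}$ and $k\ne\frac72$. If
$\si=3(1-\frac1p)-(\frac72-k)_+/(1-\ga)$ is at least $1$, the solution is global and decays like $t^{-\si/2}$. For finite energy this is the rate of the heat equation, with no loss. For infinite energy the velocity tail slows the decay, and we show that the slower rate is optimal. The proof splits the linearized operator at the speed whose mean free path equals the wavelength.
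\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
This paper concerns the Boltzmann equation without angular cutoff,
\begin{equation}\label{BE}
\pa_tF+v\cdot\na_xF=Q(F,F),\qquad F(0,x,v)=F_0(x,v)\ge0,\qquad x,v\in\R^3 .
\end{equation}
The collision operator is
\[
Q(G,F)(v)=\int_{\R^3}\int_{\mathbb S^2}B\,[G(u')F(v')-G(u)F(v)]\,d\omega du,\qquad
v',u'=\frac{v+u}2\pm\frac{|v-u|}2\omega .
\]
Its kernel is $B=|v-u|^\ga b(\cos\theta)$, where $\theta\in(0,\pi/2]$ is the angle between $v-u$ and $\omega$. Throughout the paper
\begin{equation}\label{kernel}
C^{-1}\theta^{-1-2s}\le\sin\theta\,b(\cos\theta)\le C\theta^{-1-2s},\quad 0<s<1,\quad-3<\ga\le1,\quad\ga+2s>-1 .
\end{equation}
This is the range of \cite{CDL,CHJ}, and it contains the inverse power laws $\ga=1-4s$. Let $\mu=(2\pi)^{-3/2}e^{-|v|^2/2}$. Writing $F=\mu+g$ turns \eqref{BE} into
\begin{equation}\label{rbe}
\pa_tg+v\cdot\na_xg=\CL g+Q(g,g),\qquad g(0)=g_0,\qquad \CL g=Q(\mu,g)+Q(g,\mu).
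\end{equation}
We denote by $g_\lin$ the solution of \eqref{rbe} with $Q(g,g)$ omitted.

We need some notation. The norm and inner product of $L^2_v$ are $\|\cdot\|$ and $(\cdot,\cdot)$. With $\br v=(1+|v|^2)^{1/2}$, put
\[
\|f\|_k=\|f\|_{L^2_k}=\|\br v^kf\|,\qquad |f|_n=\|\br v^nf\|_{L^1_v}.
\]
The letters $U,V,Z$ denote dyadic integers $1,2,4,\dots$. Fix a smooth partition of unity $\phi_V=\phi(\br v/V)\ge0$ supported in the shells $V/2\le\br v\le2V$, and write $f_V=\phi_Vf$. Let $\Omega=v\times\na$, so that $\br\Omega^2=1-\Delta_{\mathbb S^2}$. The dissipation norm is
\[
\|f\|_{\CD_k}^2=\sum_VV^{2k+\ga}[f_V]_V^2,\qquad
[f]_V^2=\|\br\Omega^sf\|^2+\|\br\na^sf\|^2+\|\br{V\na}^{s/2}f\|^2 .
\]
A hat denotes the Fourier transform in $x$. A \emph{solution of weight $k$} is a distributional solution of \eqref{rbe} such that
$\hat g\in L^1_\xi\big(C([0,T];L^2_k)\cap L^2(0,T;\CD_k)\big)$ for every $T<\infty$. Finally, set
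\begin{equation}\label{sigma}
k_*=\frac32+2s+\max\{\ga,0\},\qquad
\ka=\begin{cases}0,&k>7/2,\\[2pt]\dfrac{7/2-k}{1-\ga},&k<7/2,\end{cases}\qquad
\si=3\Big(1-\frac1p\Big)-\ka ,
\end{equation}
with $\ka=\infty$ if $\ga=1$ and $k<7/2$. Functions in $L^2_k$ have finite energy when $k>7/2$, and need not when $k<7/2$.

Our first result is global existence.

\begin{theorem}\label{GE}
Let $k>k_*$, $k\ne7/2$, $3/2\le p\le\infty$ and $\si\ge1$. There are $\ep_0,C>0$ such that, if $\mu+g_0\ge0$ and
\begin{equation}\label{small}
\|\widehat{g_0}\|_{L^1_\xi L^2_k}+\|\widehat{g_0}\|_{L^p_\xi L^2_k}\le\ep\le\ep_0,
\end{equation}
then \eqref{rbe} has a global solution of weight $k$ with $\mu+g\ge0$ and
\begin{equation}\label{Global}
\|\hat g\|_{L^1_\xi L^\infty_tL^2_k}\le C\ep .
\end{equation}
In this norm $g$ is a Lipschitz function of $g_0$.

If $\ga\le0$ or $k\ge14$, then $g$ is the only solution of weight $k$. In all cases it is the only solution that is small in the space $\CX$ of Section~\ref{secproof}, and it is the limit, as $R\to\infty$, of the unique solutions of weight $14$ with data $\mathbf 1_{|v|\le R}\,g_0$.
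\end{theorem}

The second result gives the rate of decay. For soft potentials it is measured in a lower velocity weight.

\begin{theorem}\label{decay}
Let $k,p$ be as in Theorem~\ref{GE}. If $0\le\ga\le1$, let $l=k$. If $-3<\ga<0$, let $l\le\frac32+\ga+2s$ or $l<k-\max\{1,\si/2\}|\ga|$. If $\ep_0$ is small enough, then \eqref{small} implies, for all $t\ge0$,
\begin{equation}\label{rate}
\|\hat g(t)\|_{L^1_\xi L^2_l}\le C\ep(1+t)^{-\si/2},\qquad
\|\hat g(t)-\hat g_\lin(t)\|_{L^1_\xi L^2_l}\le C\ep^2(1+t)^{-\si/2}.
\end{equation}
\end{theorem}

The third result shows that the loss $\ka$ does occur. Recall that $\|g\|_{L^\infty_xL^2_v}\ls\|\hat g\|_{L^1_\xi L^2_v}$.

\begin{theorem}\label{sharp}
\textup{(i)} Let $k,p$ be as in Theorem~\ref{GE}, with $k<7/2$. There is $c>0$ such that, for all small $\ep$ and all large $T$, some $g_0\ge0$ satisfying \eqref{small} gives $\|g(T)\|_{L^\infty_xL^2_v}\ge c\,\ep\,T^{-\si/2}$.

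\textup{(ii)} Let $\max\{k_*+\frac32,\,3+2\ga\}<q<5$. For every small $\ep>0$ there is a datum with $0\le g_0\le\ep e^{-|x|^2}\br v^{-q}$ and $\int g_0|v|^2dv=\infty$ for all $x$, whose solution satisfies
\[
0<\limsup_{t\to\infty}\ t^{\frac32-\frac{5-q}{2(1-\ga)}}\|g(t)\|_{L^\infty_xL^2_v}<\infty .
\]
\end{theorem}

\begin{remark}
Cao, Duan and Li \cite[Theorems 1.1 and 1.2]{CDL} prove global existence when $g_0$ is small in $L^2_xL^2_k$ and $\na_x^2g_0$ is small in $L^2_xL^2_{k-8}$, with $k\ge25$. With further weights, they obtain the decay exponent $3(1-1/p)-2\ep_1$ in place of $\si$, for $p>3/2$ and any $\ep_1>0$. Their data satisfy \eqref{small} with $p=2$ and weight $k-8$. Theorems~\ref{GE} and~\ref{decay} lower the weight to $k_*<9/2$, need no Sobolev regularity in $x$, remove $\ep_1$, and include $p=3/2$.

The main point is the range $k<7/2$, which is nonempty for every inverse power law. If $p=\infty$ and $\ga\le2s$, the condition $\si\ge1$ follows from $k>k_*$.
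\end{remark}

\begin{remark}
Grazing collisions with fast particles require the moment $|g|_{\ga+2s}$, which $L^2_k$ controls exactly when $k>\frac32+\ga+2s$. For $\ga\ge0$ we reach this threshold. For $\ga<0$ we do not treat $\frac32+\ga+2s<k\le k_*$. Some condition on $\si$ is needed: Section~\ref{secsharp} shows that the linearized flow is unbounded when $\ga<1$ and $\si<0$. The value $\si=1$ corresponds to the scaling of the Navier--Stokes equations, and we leave $0\le\si<1$ open.
\end{remark}

For perturbations with Gaussian tails, the non-cutoff theory is due to Gressman--Strain \cite{GS} and Alexandre--Morimoto--Ukai--Xu--Yang \cite{AMUXY}, and Strain \cite{St} found the optimal decay in $\R^3$. The space $L^1_\xi$ was used on the torus by Duan--Liu--Sakamoto--Strain \cite{DLSS}, and $L^1_\xi\cap L^p_\xi$ in $\R^3$ by Duan--Sakamoto--Ueda \cite{DSU}.

Polynomial tails on the torus were treated by Gualdani--Mischler--Mouhot \cite{GMM} for hard spheres, and without cutoff in \cite{HTT,AMSY,CHJ}. For cutoff kernels in $\R^3$ see \cite{DLL,LWW}. The works closest to ours are \cite{CDL} and that of Carrapatoso--Gervais \cite{CG}. The latter treats a range of soft potentials with three derivatives in $x$ and $k>\frac{13}2+\frac72|\ga|+8s$. In all these papers the energy density is finite. Infinite-energy solutions of the homogeneous equation were studied by Cannone--Karch \cite{CK}.

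Here is the heuristic reason for \eqref{sigma}. A particle of speed $V$ slows down in time $V^{-\ga}$, after travelling a distance $V^{1-\ga}$. The same length governs the spatial tails in \cite{LLWW}. A Fourier mode with $|\xi|\le1$ therefore collects the energy of the particles with speed below $W=|\xi|^{-1/(1-\ga)}$, while faster particles spread theirs over many wavelengths. For data in $L^2_k$ the collected energy is at most $CW^{7/2-k}=C|\xi|^{-\ka}$.

There are three difficulties in turning this into a proof. First, the bound for $Q$ used in \cite{CDL} loses a weight $\br v^{2s}$. We prove a bound without loss by diagonalizing the collisions with one fixed particle. The resulting norm is of the type found by He \cite{He}.

Second, $\CL$ is not dissipative at large velocities when $k$ is small. We keep the idea of a coupled system, due to Caflisch \cite{Caf} and used in \cite{CG,CDL}, but let the splitting depend on $\xi$. Above the speed $W$, transport and collisions together supply the missing damping. This is a hypoelliptic effect in the sense of Bouchut \cite{Bo}; see \cite{BCD} for enhanced dissipation with Gaussian tails. Below $W$ we follow the energy in $L^1_v$, where its conservation gives the exact exponent.

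Third, for soft potentials there is almost no spare weight to exchange for time decay. We use the enhanced damping again, through weights that peak at the time of observation.

\section{Preliminaries}
In this section functions depend on $v$ and may be complex-valued. We put
\[
k_1=\tfrac32+\ga+2s>\tfrac12,\qquad\text{and fix }k_0\text{ with }k_*<k_0<\min\{k,14\}.
\]
The dual norms are
\[
[S]_V^*=\sup_{[h]_V\le1}|(S,\phi_Vh)|,\qquad \|S\|_{\CD_n^*}^2=\sum_VV^{2n-\ga}([S]_V^*)^2 .
\]
If $\varphi$ is supported in $|v|\ls V$ and $|\varphi|+V|\na\varphi|\ls1$, interpolation gives
\begin{equation}\label{mult}
[\varphi f]_V\ls\min\{[f]_V,\ \|\br{V\na}^sf\|\}.
\end{equation}

Write $h'=h(v')$ and $c_\theta=\cos(\theta/2)$. Singular angular integrals are limits of their truncations. We have
\[
(Q(f,g),h)=\int f(u)\,q_u(g,h)\,du,\qquad q_u(g,h)=\iint B\,g\,(\bar h'-\bar h)\,d\omega dv .
\]
Recall that $|v'-u|=c_\theta|v-u|$ and $|v'-v|=\sin(\theta/2)|v-u|$, and that the azimuthal mean of $v'-v$ is $O(\theta^2|v-u|)$. For fixed $\theta$, after averaging in the azimuth,
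\begin{equation}\label{cov}
\int H(v')\,dv=c_\theta^{-3}\int H,\qquad \int H(v')\,du=\sin^{-3}(\theta/2)\int H .
\end{equation}
The first formula gives the cancellation identity of \cite{ADVW},
\begin{equation}\label{cancel}
\iint B\,(H'-H)\,d\omega dv=c_b\int|v-u|^\ga H\,dv .
\end{equation}
It also gives $Q(\de_u,G)(v)=\int B\,[c_\theta^{-3-\ga}G(v^\sharp)-G(v)]\,d\omega$, where $v^\sharp=u+c_\theta^{-2}(v'-u)$. The vector $v^\sharp-v$ has length $|v-u|\tan(\theta/2)$ and azimuthal mean zero. Using Taylor's formula where $\theta|v-u|\le1$, we get
\begin{equation}\label{point}
|Q(\de_u,G)|\ls\|G\|_{C^2}|v-u|^\ga\br{v-u}^{2s},\qquad
Q(\de_u,\mu)_-\ls\mu^{1/2}(v)|v-u|^\ga\br{v-u}^{2s}.
\end{equation}
Here and below $x_\pm=\max\{\pm x,0\}$.

Let $\Omega_u=(v-u)\times\na$ and $D_u=-i((v-u)\cdot\na+\frac32)$, and define
\[
\CN_u(g)^2=\int|v-u|^\ga|g|^2dv+\iint B\,|g'-g|^2d\omega dv .
\]

\begin{lemma}\label{mellin}
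With $\tilde g=|v-u|^{\ga/2}g$, it holds that
\[
|q_u(g,h)|\ls\CN_u(g)\CN_u(h),\qquad \CN_u(g)\sim\|\br{\Omega_u}^s\tilde g\|+\|\br{D_u}^{s/2}\tilde g\| .
\]
\end{lemma}
\begin{proof}
Take $u=0$. Write $g=|v|^{-(3+\ga)/2}G(\log|v|,v/|v|)$, and define $H$ from $h$ in the same way. Use the Fourier transform in $\log|v|$, with variable $\tau$, and spherical harmonics of degree $j$. The angle between $v$ and $v'$ is $\theta/2$. By the Funk--Hecke formula, taking the azimuthal mean at $v'$ acts on $H$ as the multiplier $c_\theta^{i\tau}P_j(c_\theta)$, where $P_j$ is the Legendre polynomial. Since $c_\theta^{-(3+\ga)/2}=1+O(\theta^2)$,
\[
q_0(g,h)=-(G,\mathsf mH)+O(\|G\|\|H\|),\qquad \mathsf m=\int b\,\big(1-c_\theta^{i\tau}P_j(c_\theta)\big)\,d\omega,
\]
with norms in $L^2(\R\times\mathbb S^2)$. The bracket is $O(\min\{1,\theta^2(j^2+|\tau|)\})$, so $|\mathsf m|\ls(j^2+|\tau|)^s$.

The real part of the bracket is at least $1-|P_j(c_\theta)|\ge0$, which is $\gtrsim j^2\theta^2$ when $j\theta$ is small. It is also at least $1-|\cos(\tau\log c_\theta)|$, which is $\gtrsim1$ when $|\tau|$ is large and $1\le|\tau|\theta^2\le2$. Hence $1+\re\mathsf m\sim1+|\mathsf m|\sim(1+j^2+|\tau|)^s$. By \eqref{cancel},
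\[
\iint B\,|g'-g|^2d\omega dv=-2\re q_0(g,g)+c_b\|G\|^2,
\]
and both claims follow.
\end{proof}

\begin{lemma}\label{shell}
If $G$ is supported in $V/2\le\br v\le2V$, then
\begin{align}
\int|f_U(u)|\,\CN_u(G)^2du&\ls U^{\frac32+2s}\max\{U,V\}^\ga\|f_U\|\,[G]_V^2,\label{up}\\
\int\mu(u)\,\CN_u(G)^2du&\gtrsim V^\ga[G]_V^2 .\label{low}
\end{align}
\end{lemma}
\begin{proof}
Suppose first that $|v-u|\sim V$ on the shell. Smooth cutoffs to this region that are radial about $u$ commute with $\Omega_u$ and are bounded on the domain of $D_u$. Moreover $|v-u|^2|\na G|^2=|\Omega_uG|^2+|(v-u)\cdot\na G|^2$. Lemma~\ref{mellin} and interpolation then give
\begin{equation}\label{far}
V^{-\ga/2}\CN_u(G)\sim\|\br{\Omega_u}^sG\|+\|\br{V\na}^{s/2}G\| .
\end{equation}
The operators $\Omega_u=\Omega-u\times\na$ commute with $\Delta$. The Heinz inequality yields
\begin{equation}\label{centre}
\|\br{\Omega_u}^sG\|\ls\|\br\Omega^sG\|+|u|^s\|\br\na^sG\|,
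\end{equation}
and the same with $\Omega$ and $\Omega_u$ exchanged. This proves \eqref{up} for $V\ge16U$.

For $V\le8U$, only $|v-u|\ls U$ contributes. Average the inequality $|G'-G|^2\le2|G(z)-G|^2+2|G(z)-G'|^2$ over $z$ in the ball with diameter $[v,v']$, as in \cite{IS}. Use \eqref{cov} for the second term, and integrate over $\theta\gtrsim|z-v|/|v-u|$. This gives
\[
\iint B\,|G'-G|^2d\omega dv\ls\iint_{|v-u|\ls U}|v-u|^{\ga+2s}\frac{|G(z)-G(v)|^2}{|z-v|^{3+2s}}\,dzdv .
\]
Since $\ga+2s>-3/2$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{conv}
\sup_v\int_{|v-u|\ls U}|f_U(u)|\,|v-u|^{\ga+2s}du\ls U^{k_1}\|f_U\| .
\end{equation}
This bounds all terms except $\iint_{|v-u|\le1}|f_U(u)||v-u|^\ga|G(v)|^2$. By the Young and Sobolev inequalities that term is $\ls\|f_U\|\|G\|_{H^s}^2$, because $\ga>\max\{-3,-\frac32-2s\}$. So \eqref{up} holds.

For \eqref{low}, restrict $u$ to a unit ball on which \eqref{far} holds. Its centre is $0$ if $V\ge16$, and a fixed distant point otherwise. Let $R^u_\vartheta$ be the rotation by $\vartheta$ about the line through $u$ parallel to a coordinate axis. The spectral theorem gives
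\[
\int_0^1\|G\circ R^u_\vartheta-G\|^2\vartheta^{-1-2s}d\vartheta\ls\|\br{\Omega_u}^sG\|^2 .
\]
The map $R^u_\vartheta(R^{\tilde u}_\vartheta)^{-1}$ is the translation by $(I-R^0_\vartheta)(u-\tilde u)$. Average over $u,\tilde u$ in the ball and sum over the three axes. Plancherel's theorem then bounds $\|\br\na^sG\|^2$ by the average of $\|\br{\Omega_u}^sG\|^2$. Now \eqref{far} and \eqref{centre} give \eqref{low}.
\end{proof}

The effect of fast particles on the shell $V$ is measured by
\[
r_V(f)=\sum_{U\ge V/8}(U/V)^{k_1}\|f_U\| .
\]

\begin{lemma}\label{trilinear}
It holds that
\begin{align}
[Q(f,g)]_V^*\ls{}&\sum_UU^{\frac32+2s}\max\{U,V\}^\ga\|f_U\|\sum_{V/8\le Z\le8V}[g_Z]_Z\notag\\
&+V^\ga\sum_{U\ge V/8}(U/V)^{k_1}\|f_U\|\sum_{Z\le32U}Z^{3/2}\|g_Z\|,\label{tri}\\
\|\phi_VQ(f,\mu)\|\ls{}&V^\ga r_V(f)+e^{-V}r_1(f).\label{recoil}
\end{align}
In particular, for $n\ge k_0$,
\begin{equation}\label{tame}
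\|Q(f,g)\|_{\CD_n^*}\ls\|f\|_{k_0}\|g\|_{\CD_n}+\|f\|_{\CD_n}\|g\|_{k_0}.
\end{equation}
\end{lemma}
\begin{proof}
Consider $I=|(Q(f_U,g_Z),\phi_Vh)|$. For $V/8\le Z\le8V$, use Lemma~\ref{mellin}, \eqref{up} and \eqref{mult}. For the other $Z$ only the gain term is present.

Let $Z\ge16V$. Then $|v-u|\le\sqrt2|v'-u|$ forces $Z\le32U$. Also $|v-u|\ls U$ and $\theta\gtrsim Z/|v-u|$. The Cauchy--Schwarz inequality, the first formula in \eqref{cov} and \eqref{conv} give
\[
I\ls Z^{-2s}U^{k_1}\|f_U\|\|g_Z\|\|h\|\le V^\ga(U/V)^{k_1}\|f_U\|\,Z^{3/2}\|g_Z\|\|h\| .
\]
Let $Z\le V/16$. Then $U\ge V/8$, $|v-u|\sim U$ and $\theta\sim V/U$. For fixed $v$, apply the Cauchy--Schwarz inequality in $(u,\omega)$ and the second formula in \eqref{cov}:
\[
I\ls U^\ga(U/V)^{2s+3/2}\|f_U\|\,\|g_Z\|_{L^1}\|h\| .
\]
This proves \eqref{tri}.

The last two bounds involve only $\|h\|$. Using them for $g=\mu$, and \eqref{point} with $G=\mu_Z$ for the remaining $Z$, we get \eqref{recoil}. Finally, the first sum over $U$ in \eqref{tri} is $\ls V^\ga\|f\|_{k_0}$, and the last sum over $Z$ is $\ls\|g\|_{k_0}$. Since $n+\ga/2>k_1$, Schur's test gives \eqref{tame}.
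\end{proof}

\begin{lemma}\label{garding}
If $w_V>0$ and $w_{2V}\sim w_V$, then
\[
\sum_Vw_V^2\re(Q(\mu,f),\phi_V^2f)\le\sum_Vw_V^2V^\ga\big(-c[f_V]_V^2+C\|f_V\|^2\big).
\]
\end{lemma}
\begin{proof}
We have
\begin{align*}
2\re f\big(\phi_V'^2\bar f'-\phi_V^2\bar f\big)&=|f_V'|^2-|f_V|^2+|f|^2(\phi_V'^2-\phi_V^2)-\phi_V'^2|f'-f|^2\\
&\le|f_V'|^2-|f_V|^2-\tfrac12|f_V'-f_V|^2+|f|^2e_V,
\end{align*}
where $e_V=\phi_V'^2-\phi_V^2+(\phi_V'-\phi_V)^2$. A point $z$ of the segment $[v,v']$ satisfies $|z-u|\sim|v-u|$, so $\br u^{-2}\ls\br z/\br v\ls\br u^2$. By Taylor's formula, the azimuthal mean of $\sum_Vw_V^2e_V$ is $O(\theta^2\br u^Cw_Z^2)$ when $\br v\sim Z$. Integrate against $B\mu(u)$ and use \eqref{cancel} and \eqref{low}.
\end{proof}

Let $(f,g)_\mu=(f,\mu^{-1}g)$. Let $\FP$ be the orthogonal projection for this product onto $\operatorname{span}\{\mu,v\mu,|v|^2\mu\}$. It extends to all $f$ with $|f|_2<\infty$. Put $f^\perp=f-\FP f$. We use two known estimates.

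\begin{lemma}\label{known}
\textup{(i) (\cite{CHJ}; this is \cite[Corollary 2.1]{CDL} with $g=0$.)} For $n\ge14$,
\[
\re(\CL f,\br v^{2n}f)\le-c\|f\|_{n+\ga/2}^2+C\|f\|^2 .
\]
\textup{(ii) (\cite[Propositions 2.1 and 2.2]{AMUXY}.)} With $\|h\|_*=\|\br v^{\ga/2}\mu^{-1/2}h\|_{H^s}$,
\[
\re(\CL h,h)_\mu\le-c\|h^\perp\|_*^2 .
\]
\end{lemma}

\begin{corollary}\label{cor}
Let $n\ge14$, or let $\ga\le0$ and $n\ge k_0$. There is a weight $\varpi\sim\br v^{2n}$ such that $|(S,\varpi f)|\ls\|S\|_{\CD_n^*}\|f\|_{\CD_n}$ and
\[
\re(\CL f,\varpi f)\le-c\|f\|_{\CD_n}^2+C\|f\|_n^2 .
\]
If $n\ge14$, the last term can be replaced by $C\|\mathbf 1_{|v|\le R}f\|^2$ for some $R$.
\end{corollary}
\begin{proof}
For $\varpi=\sum_VV^{2n}\phi_V^2$ and any $n\ge k_0$, Lemma~\ref{garding} and \eqref{recoil} give the inequality with remainder $C\|f\|_{n+\ga/2}^2$. This suffices if $\ga\le0$. If $n\ge14$, add a large multiple of $\br v^{2n}$ to $\varpi$ and use Lemma~\ref{known}(i).
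\end{proof}

For $\xi\ne0$ let $\CB=\CL-iv\cdot\xi$. Linear equations involving $\CB$ are solved by adding $-\varepsilon\br v^2$, applying J.-L.~Lions' theorem on $\CD_n\cap L^2_{n+1}$, and letting $\varepsilon\to0$. Energy identities hold on each shell, where $v\cdot\xi$ is bounded, and are then summed. In particular, Corollary~\ref{cor} defines $e^{t\CB}$ on $L^2_n$ for every $n\ge14$. Unless stated otherwise, constants do not depend on $\xi$.

The next lemma combines Kato's inequality with a Povzner-type computation. Removing a bounded part of the collision kernel to create damping is in the spirit of \cite{GMM,HTT}.

\begin{lemma}\label{L1}
Fix a finite set of exponents $n>2$. There is an integral operator $\CK$, with bounded and compactly supported kernel, such that $\CU(t)=e^{t(\CB-\CK)}$ satisfies, for these $n$,
\begin{gather}
\sup_t|\CU(t)f|_n+\int_0^\infty|\CU(t)f|_{n+\ga}\,dt\ls|f|_n,\qquad
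\int_0^\infty\|\CK\CU(t)f\|\,dt\ls|f|_2 .\label{L1a}
\end{gather}
If $n,n+\ga,\dots,n+j\ga$ belong to the set, then
\begin{equation}\label{L1b}
t^j|\CU(t)f|_{n+j\ga}\ls|f|_n .
\end{equation}
\end{lemma}
\begin{proof}
Let $\CL^*\psi(u)=\iint B\mu(v)[\psi(u')+\psi(v')-\psi(u)-\psi(v)]\,d\omega dv$. For $\psi=\br v^n$ with $n>\max\{1,2s\}$, the azimuthal mean of the bracket is $O(\theta^{\min\{n,2\}}\br u^n\br v^n)$. The region $|v|\ge|u|/2$ contributes a Gaussian error. By dominated convergence,
\[
\lim_{|u|\to\infty}\frac{\CL^*\psi(u)}{|u|^{n+\ga}}=\int b\,\Big(\cos^n\frac\theta2+\sin^n\frac\theta2-1\Big)d\omega .
\]
The limit is negative for $n>2$ and positive for $n<2$. Also $\CL^*\br v^2=0$.

Let $\psi$ be $\br v^n$ for one of the given exponents, or $\psi=2\br v^2-\br v^n$ for one fixed $n\in(\max\{1,2s\},2)$. In each case $\psi\ge1$. By \eqref{point}, $\int Q(\de_u,\mu)_-\psi\ls\br u^{\ga+2s}$. So there are $A,R$ such that, for all these $\psi$,
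\begin{equation}\label{povzner}
\CL^*\psi(u)+2\int Q(\de_u,\mu)_-\,\psi\,dv\le-c\br u^{n+\ga}+A\mathbf 1_{|u|\le R}.
\end{equation}

For $|v|\le R$, consider the image of the measure $B\mu(u)\,d\omega du$ under $(u,\omega)\mapsto v'$. Restricting to $|u-v|\le1$ and using \eqref{cov}, we see that it dominates $\mathsf k_0(v'-v)\,dv'$, where $\mathsf k_0\ge0$ is supported in the unit ball and $\int\mathsf k_0=\infty$. Choose a bounded $\mathsf k$ with $0\le\mathsf k\le\mathsf k_0$ and $\int\mathsf k=A$. Put $\CK h=\mathsf k*(\mathbf 1_{|v|\le R}h)$.

By density, let $f\in L^2$ have compact support, and let $h=\CU(t)f$. Define
\[
\beta=(|h|^2+\varepsilon^2)^{1/2}-\varepsilon,\qquad e=h(|h|^2+\varepsilon^2)^{-1/2},\qquad\zeta=\re(h\bar e)-\beta .
\]
Then $0\le\zeta\le\min\{\varepsilon,|h|\}$, and $\mathsf D(v,v')=\beta+\zeta'-\re(h\bar e')\ge0$ by convexity. We have
\begin{align*}
\re(Q(\mu,h),\psi e)&=\iiint B\mu(u)\big[\beta(\psi'-\psi)+(\psi\zeta)'-\psi\zeta-\mathsf D\psi'\big],\\
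\re(\CK h,\psi e)&=\iint_{|v|\le R}\mathsf k(v'-v)\,\psi'\,(\beta+\zeta'-\mathsf D)\,dvdv' .
\end{align*}
In the first line minus the second, the terms with $\mathsf D$ have a nonpositive sum, by the choice of $\mathsf k$. The terms with $\zeta$ vanish as $\varepsilon\to0$, by \eqref{cancel}. The transport term gives $\re(iv\cdot\xi\,h\bar e)=0$. For $Q(h,\mu)$ we use $|Q(\de_u,\mu)|=Q(\de_u,\mu)+2Q(\de_u,\mu)_-$. Testing the equation with $\psi e$ and letting $\varepsilon\to0$, we obtain from \eqref{povzner}
\[
\frac d{dt}\int|h|\psi\,dv+c|h|_{n+\ga}\le0 .
\]
This gives \eqref{L1a}. Since $|h(t)|_{n+\ga}$ is nonincreasing, it also gives \eqref{L1b} for $j=1$. The general case follows by iteration.
\end{proof}

Only finitely many exponents $n$ occur below. We fix one $\CK$ that serves for all of them.

\section{Global existence}
Let $\la=\la(\xi)=\min\{|\xi|,1\}$ and $W=\la^{-1/(1-\ga)}$, with $W=\infty$ if $\ga=1$. For constants $a\ge0$ and $\Lambda,M\ge1$ chosen below, put
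\[
\nu_y=y^\ga(1+\la y^{1-\ga})^a,\qquad \CA=\Lambda\,\nu_{\br v}\,\mathbf 1_{\{\la\br v^{1-\ga}\le M\}} .
\]
Once $\Lambda$ and $M$ are fixed, $\CA\ls\br v^\ga$, and $\CA$ is supported in $\br v\ls W$. We look for $g=g_1+g_2+g_3$, with $\hat g_2=f+h$, solving
\begin{equation}\label{system}
\begin{aligned}
\pa_t\hat g_1&=(\CB-\CA)\hat g_1+S_1,&\qquad \pa_tf&=(\CB-\CA)f+S_2,\\
\pa_th&=(\CB-\CK)h+\CA(\hat g_1+f),&\pa_t\hat g_3&=\CB\hat g_3+\CK h+S_3 .
\end{aligned}
\end{equation}
Here $g_1(0)=g_0$, the other data vanish, and
\[
S_n=\sum_{\min\{i,j\}=n}\widehat{Q(g_i,g_j)} .
\]
The sum of the four equations is \eqref{rbe}. The part $g_1$ carries the heavy tail, $g_2$ has finite energy, and $g_3$ contains the slowly decaying fluid modes.

\subsection{Parameters and weights}
Put $a_*=2s/(2+3s)$.

For $0\le\ga\le1$, let $a=0$, $\rho=2$, $m=3$ and $d_0=d_1=1/4$. Let $K=k$ if $k>7/2$, and $K=7/2+(1-\ga)/4$ otherwise.

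For $-3<\ga<0$, let $\rho_0=\max\{1,\si/2\}$. We choose $\rho\in(\rho_0,2)$ close to $\rho_0$, and $a\in[0,a_*)$, such that
\begin{equation}\label{ell}
k_1<\ell:=k+\rho\big(\ga+a(1-\ga)\big)<k+\ga .
\end{equation}
If $k+\rho_0\ga>k_1$, which is the case when $\si\le2$, we take $a=0$. Otherwise $\si>2$, and by continuity it is enough to check that $k+\rho_0(\ga+a_*(1-\ga))>k_1$. Put $y=1-\ga<2+2s$, $d=k-k_*$ and $z=(1-a_*)y-1$. The inequality reads $(\rho_0-1)z<d+a_*y$. It is clear if $z\le0$. If $z>0$, it follows from
\[
\rho_0-1\le\frac{4s+d}{2y},\qquad z\le\min\Big\{y,\frac{(1-a_*)^2y^2}4\Big\},\qquad\frac s2(1-a_*)\le a_* .
\]
We then set
\[
K=\max\{k,\tfrac72\}+(\rho-1)|\ga|,\qquad d_0=\frac{(\rho-1)|\ga|}{1-\ga},\qquad d_1=\frac{(2\rho-1)|\ga|}{1-\ga},
\]
and choose $m\in(\frac12,\rho-\frac12)$ with $k+(m-\frac12)\ga>k_*$.

In both cases $K>7/2$, and we put $N=K+20$. For $\ga<0$ we have $|\ga|/(1-\ga)<3/4$ and $3\rho_0-2\le\si$. Hence, in both cases, the parameters can be chosen with
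\begin{equation}\label{room}
d_0+d_1<\si,\qquad d_0+a\rho<\si,\qquad a\rho<1 .
\end{equation}

For positive weights $w_V(t)$ on $[0,T]$, $T\le\infty$, define
\[
E_w(f)^2=\sum_V\Big(\sup_tw_V^2\|f_V\|^2+\int_0^TV^\ga w_V^2[f_V]_V^2\,dt\Big),\qquad
E_w^*(S)^2=\sum_V\int_0^TV^{-\ga}w_V^2([S]_V^*)^2dt .
\]
We call $w$ \emph{admissible} if $w_{2V}\ls w_V$, $w_V\ls V^{K+4}w_1$, $|\pa_tw_V|\ls\nu_Vw_V$, and, for some $\de>0$,
\begin{equation}\label{adm}
\frac{w_V}{w_U}\ls\Big(\frac VU\Big)^{k_1+\de}\Big\{\Big(\frac VU\Big)^{\ga_-/2}+\frac1{1+(T-t)V^\ga}\Big\}\qquad(U\ge V).
\end{equation}
For example, $V^n$ is admissible for $k_0\le n\le K$.

Let $(n_1,a_1)=(k,a)$ and $(n_2,a_2)=(K,0)$. For $i=1,2$ consider the weight
\begin{equation}\label{w1}
w_V=V^{n_i}(1+tV^\ga)^m\quad\text{on }[0,\infty),
\end{equation}
and, only when $\ga<0$, also the weights
\begin{equation}\label{w2}
w_V=V^{n_i}\bigg(\frac{TV^\ga(\la V^{1-\ga})^{a_i}}{1+(T-t)V^\ga(1+\la V^{1-\ga})^{a_i}}\bigg)^\rho\quad\text{on }[0,T],\qquad0<T<\infty .
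\end{equation}
Let $\|f\|_{Y_i}$ and $\|S\|_{Y_i^*}$ be the suprema of $E_w(f)$ and $E_w^*(S)$ over these weights.

All these weights satisfy $w_V(0)\le V^{n_i}$, and they are admissible uniformly in $\xi$ and $T$. For \eqref{w1} this follows from the choice of $m$. For \eqref{w2}, put $\ell_1=\ell$ and $\ell_2=K+\rho\ga$, so that $k_1<\ell_1\le\ell_2$ and $\ell_i<n_i+\ga$. The inequality $\frac{1+x}{1+y}\le\frac1{1+y}+\frac xy$ gives
\[
\frac{w_V}{w_U}\ls\Big(\frac VU\Big)^{\ell_i}\big(1+(T-t)V^\ga\big)^{-\rho}+\Big(\frac VU\Big)^{n_i}\qquad(U\ge V),
\]
which implies \eqref{adm}. Evaluating \eqref{w2} at $t=T$, we get
\begin{equation}\label{pointdecay}
\|f(T)\|_{\ell_i}\ls T^{-\rho}\la^{-a_i\rho}\|f\|_{Y_i}\qquad(\ga<0).
\end{equation}
The weight \eqref{w2} is nondecreasing in $\la$, and it is nonincreasing after division by $\la^{a_i\rho}$. Hence, for any frequencies $\xi$ and $\zeta$,
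\begin{equation}\label{compare}
\|f\|_{Y_1(\xi)}\le\la(\zeta)^{-a\rho}\|f\|_{Y_1(\zeta)},\qquad\|f\|_{Y_1(\xi)}\le\|f\|_{Y_2}.
\end{equation}
For the third component we use
\[
\|f\|_{Y_3}=\|f\|_{L^\infty_tL^2_N}+\|f^\perp\|_{L^2_t\CD_N}+\la\|\FP f\|_{L^2_tL^2_v}.
\]

\begin{lemma}\label{bilinear}
For admissible $w$,
\begin{gather}
\sum_VV^\ga\|w_Vr_V(f)\|_{L^2_t}^2+\|w_1r_1(f)\|_{L^\infty_t}^2\ls E_w(f)^2,\label{R}\\
E_w^*(Q(f,g))\ls\|f\|_{L^\infty_tL^2_{k_0}}E_w(g)+E_w(f)\|g\|_{L^\infty_tL^2_{k_0}},\label{B1}\\
E_w^*(Q(f,g))+E_w^*(Q(g,f))\ls E_w(f)\|g\|_{Y_3}.\label{B2}
\end{gather}
\end{lemma}
\begin{proof}
The function $V^{\ga/2}(1+(T-t)V^\ga)^{-1}$ has norm at most $1$ in $L^2_t$. By \eqref{adm},
\[
V^{\ga/2}(U/V)^{k_1}\|w_Vf_U\|_{L^2_tL^2_v}\ls(V/U)^\de\big(U^{\ga/2}\|w_Uf_U\|_{L^2_tL^2_v}+\|w_Uf_U\|_{L^\infty_tL^2_v}\big),
\]
and $w_1U^{k_1}\ls U^{-\de}w_U$. Schur's test gives \eqref{R}. Then \eqref{B1} follows from \eqref{tri}, as \eqref{tame} did.

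For \eqref{B2} we must treat differently the two terms that produced $E_w(g)$. In \eqref{tri} for $Q(f,g)$, the first sum over $U$ is at most $Vr_1(f)$. In \eqref{tri} for $Q(g,f)$, the last sum over $Z$ is $\ls Ur_1(f)$, since $k_1>1/2$. As $w_V\ls V^{K+4}w_1$, both terms contribute at most the $L^2_t$ norm of $Cw_1r_1(f)\|g\|_{\CD_N}$. Now $w_1r_1(f)\in L^2_t\cap L^\infty_t$ by \eqref{R}, while $g^\perp\in L^2_t\CD_N$ and $\FP g\in L^\infty_t\CD_N$.
\end{proof}

\subsection{Estimates on \texorpdfstring{$g_1$}{g1}}
We begin with an energy inequality that still has a remainder.

\begin{lemma}\label{energy}
Let $\pa_tf=\CB f-\mathsf df+S$, where $\mathsf d=\mathsf d(v)\ge0$ is locally bounded. Let $w$ be admissible and $E_w(f)<\infty$. Then, with a constant independent of $\mathsf d$,
\begin{equation}\label{en}
E_w(f)^2+\sum_V\int w_V^2\|\mathsf d^{1/2}f_V\|^2dt\ls I+J,
\end{equation}
where
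\[
I=\sum_Vw_V(0)^2\|f_V(0)\|^2+E_w^*(S)^2,\qquad J=\sum_V\int(V^\ga w_V^2+w_V|\pa_tw_V|)\|f_V\|^2dt .
\]
\end{lemma}
\begin{proof}
Write $E=E_w(f)$, and let $D^2$ be the sum of all time integrals on the left of \eqref{en}. Test the equation with $w_V^2\phi_V^2f$ and sum over $V$. Lemma~\ref{garding}, \eqref{recoil} and \eqref{R} give $D^2\ls I+J+EJ^{1/2}$. Next take the supremum in time before summing. Since $E_w^*(\CL f)\ls E$ by \eqref{B2} with $g=\mu$, whose proof uses only $\FP g\in L^\infty_t\CD_N$, we get $E^2\ls I+J+ED$. Young's inequality gives \eqref{en}.
\end{proof}

The remainder $J$ is absorbed by $\CA$ below the speed $W$, and by the transport above it.

\begin{lemma}\label{tail}
There are $\Lambda$ and $M$ such that, for $i=1,2$, the equation $\pa_tf=(\CB-\CA)f+S$ with given $f(0)$ has a solution satisfying
\[
\|f\|_{Y_i}\ls\|f(0)\|_{n_i}+\|S\|_{Y_i^*}.
\]
It is unique in $C([0,T];L^2_{k_0})\cap L^2(0,T;\CD_{k_0})$.
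\end{lemma}
\begin{proof}
Work on a bounded interval, with $w$ admissible and $E_w(f)<\infty$. We claim that
\begin{equation}\label{claim}
E_w(f)^2\ls I .
\end{equation}
Let $X_V=\la V^{1-\ga}$. Then
\[
J\ls\frac1\Lambda\sum_V\int w_V^2\|\CA^{1/2}f_V\|^2dt+J',\qquad J'=\sum_{X_V\ge M/16}\int\nu_Vw_V^2\|f_V\|^2dt .
\]
Fix $\Lambda$ so large that \eqref{en}, with $\mathsf d=\CA$, absorbs the first term.

Consider a shell occurring in $J'$. Put $G=w_Vf_V$ and $R=X_V^{2/(2+3s)}\ge1$. Choose a real $\Theta\in C_c^\infty(\R^3)$ with $\Theta(\eta)=\eta\cdot\xi/|\xi|$ for $|\eta|\le1$, obtained by rotating a fixed function. Let $\mathsf M=\Theta(-iV\na/R)$. The commutator $[\mathsf M,iv\cdot\xi]$ has symbol $\frac VR(\xi\cdot\na\Theta)(V\eta/R)$, so
\[
([\mathsf M,iv\cdot\xi]G,G)\ge\frac{|\xi|V}R\big(\|G\|^2-CR^{-s}[G]_V^2\big).
\]
Moreover $\|\br{V\na}^s\mathsf MG\|\ls R^{s/2}[G]_V$. Differentiating $(\mathsf MG,G)$ and using \eqref{mult}, we obtain
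\[
\frac{|\xi|V}R\int\big(\|G\|^2-CR^{-s}[G]_V^2\big)dt\ls\sup_t\|G\|^2+\int\Big(R^{s/2}w_V[\CL f+S]_V^*[G]_V+\Lambda\nu_V\|G\|^2\Big)dt .
\]
Multiply by $V^\ga R^{1+s}/(|\xi|V)$, which is at most $R^{-s/2}$. Since $R^s=X_V^{a_*}$,
\[
V^\ga X_V^{a_*}\int\|G\|^2dt\ls\sup_t\|G\|^2+\int\Big(V^\ga[G]_V^2+V^{-\ga}w_V^2([\CL f+S]_V^*)^2+\Lambda\nu_V\|G\|^2\Big)dt .
\]
On these shells $\nu_V\ls M^{a-a_*}V^\ga X_V^{a_*}$. For large $M$ the last term is absorbed. Summing over $V$ gives $J'\ls M^{a-a_*}(E_w(f)^2+I)$, and \eqref{claim} follows after increasing $M$.

Uniqueness is \eqref{claim} with $w_V=V^{k_0}$. For existence, replace $\CA$ by $\CA+\varepsilon\br v^2$. This adds $\varepsilon V^2\|G\|^2$ to the last integrand above, and the left side of \eqref{en} controls that term. So \eqref{claim} holds uniformly in $\varepsilon$. When $\ga>0$, we first replace $V^\ga$ in \eqref{w1} by $\min\{V,Z\}^\ga$, which makes $E_w(f)$ finite, and then let $Z\to\infty$. A weak limit as $\varepsilon\to0$ gives the solution.
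\end{proof}

We record a consequence.
\begin{equation}\label{uniq}
\text{If $\pa_tf=\CB f$, $f(0)=0$, and $f\in Y_1+Y_2+Y_3$ on bounded intervals, then $f=0$.}
\end{equation}
For $\ga<1$ the function $\CA$ is bounded with compact support. So \eqref{claim}, with $S=\CA f$ and $w_V=V^{k_0}$, gives $\|f(t)\|_{k_0}^2\le C_\xi\int_0^t\|f\|^2$, and Gronwall's lemma applies. For $\ga=1$ we have $k>7/2$, and $f$ has weight $k+3$ for $t>0$. The computation in Lemma~\ref{L1}, with $n$ slightly above $2$, then gives $|f(t)|_n\le e^{Ct}|f(\tau)|_n$ for $0<\tau<t$. The right side tends to $0$ with $\tau$.

\subsection{Estimates on \texorpdfstring{$g_2$}{g2}}
The exponent $\ka$ enters in the next lemma. Put $\ka_1=\ka$ and $\ka_2=0$.

\begin{lemma}\label{cascade}
Let $i\in\{1,2\}$ and $h(t)=\int_0^t\CU(t-\tau)\CA f(\tau)\,d\tau$. Then
\begin{gather}
\la^{d_0}\|h\|_{L^\infty_tL^2_{k_0}}+\la^{d_1}\|h\|_{Y_2}\ls\la^{-\ka_i}\|f\|_{Y_i},\label{C1}\\
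\int_0^\infty\|\CK h\|\,dt+\sup_T\int_0^T\Big(\frac{1+T\la^2}{1+(T-t)\la^2}\Big)^\rho\|\CK h\|\,dt\ls\la^{-\ka_i}\|f\|_{Y_i}.\label{C2}
\end{gather}
\end{lemma}
\begin{proof}
Let $\|f\|_{Y_i}=1$ and $S=\CA f$. We may assume that $S$ has compact support in $v$. This is automatic for $\ga<1$, and for $\ga=1$ we truncate $S$ and pass to the limit. Then $h$ has all velocity weights. Apply Lemma~\ref{energy} with source $S-\CK h$, together with the Nash inequality
$\|h_V\|^2\le\eta[h_V]_V^2+C_\eta V^{-3}\|h_V\|_{L^1}^2$. For $w_V=V^K$, and for the weights of $Y_2$, this gives
\begin{equation}\label{nash}
E_w(h)^2\ls E_w^*(S)^2+\sum_V\int V^{\ga-3}w_V^2\|h_V\|_{L^1}^2dt .
\end{equation}
Since $m>1/2$, the weight \eqref{w1} gives
\begin{equation}\label{deposit}
V^\ga\int_0^\infty\|f_V\|\,dt\ls V^{-n_i},\qquad\int_0^\infty|S|_2\,dt\ls\sum_{V\ls W}V^{7/2-n_i}\ls\la^{-\ka_i}.
\end{equation}
With \eqref{L1a}, this bounds the first term in \eqref{C2}.

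\medskip\noindent{\it Case 1.} $0\le\ga\le1$.
Put $y_U=U^{K-3/2}\|h_U\|_{L^1}$, $z_V=V^{K-\ga}\|S_V\|$ and $\zeta_V=V^{\ga/2}\|(1+tV^\ga)^3z_V\|_{L^2_t}$. By the support of $S$,
\[
E_w^*(S)\le\|\zeta\|_{\ell^2}\ls W^{K-n_i}\le\la^{-\ka_i-1/4},
\]
where $W^0=1$. Use \eqref{L1b} with $j=0$ and $j=5$. If $V\ge U$, take $n=K-\frac32-\de>2$. If $V<U$, take $n=K+\frac32$. We get
\[
y_U(t)\ls\sum_Vc_{UV}\int_0^t(1+(t-\tau)U^\ga)^{-5}V^\ga z_V(\tau)\,d\tau,\qquad c_{UV}=\min\{(U/V)^\de,(V/U)^3\}.
\]
Next,
\[
(1+tU^\ga)^3\ls(1+(t-\tau)U^\ga)^3\big(1+(U/V)^{3\ga}(\tau V^\ga)^3\big).
\]
For the first summand use $L^2*L^1\subset L^2$ and $\|V^\ga z_V\|_{L^1_t}\ls\zeta_V$. For the second use $L^1*L^2\subset L^2$. This gives
\[
U^{\ga/2}\|(1+tU^\ga)^3y_U\|_{L^2_t}\ls\sum_Vc_{UV}\big(1+(U/V)^{5\ga/2}\big)\zeta_V .
\]
Schur's test and \eqref{nash} yield $\|h\|_{Y_2}\ls\la^{-\ka_i-1/4}$, which is \eqref{C1}. The quotient in \eqref{C2} is at most $1+t\la^2$, and $\la^4\int t^2\|\CK h\|\,dt\ls\la^4\|h\|_{Y_2}$. So \eqref{C2} holds.

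\medskip\noindent{\it Case 2.} $-3<\ga<0$.
Put $P=\la^{-\ka_i-d_0}$. Thus $P=W^{K-k}$ if $i=1$, and $P=W^{(\rho-1)|\ga|}$ if $i=2$. By \eqref{pointdecay},
\[
\|f_V(t)\|\ls(tW^\ga)^{-\rho}W^{-n_i}(W/V)^{\ell_i}.
\]
Sum this and \eqref{deposit} over $V\ls W$, using $\ell_i<n_i+\ga$. With $n=K-3/2>2$ we find
\begin{equation}\label{source}
\int_0^\infty|S|_n\,dt\ls P,\qquad|S(t)|_n\ls PW^\ga(tW^\ga)^{-\rho},\qquad|S(t)|_2\ls Pt^{-\rho}.
\end{equation}
If $G$ is supported in $\br v\ls W$, then \eqref{L1b} gives
\begin{equation}\label{compact}
|\CU(t)G|_{n'}\ls(1+tW^\ga)^{-4}|G|_{n'}\qquad(n'=n\text{ or }3).
\end{equation}
Using \eqref{L1a}, and splitting the integral that defines $h$ at $t/2$, we obtain
\[
\int_0^\infty|h|_{n+\ga}\,dt\ls P,\qquad|h(t)|_n\ls P(1+tW^\ga)^{-\rho}\le PW^{\rho|\ga|}(1+t)^{-\rho}.
\]

For $V\ls W$, each weight of $Y_2$ is at most $CW^{K-k}$ times the corresponding weight of $Y_1$, because $\ell_1\le\ell_2$. So $E_w^*(S)\ls P$ in \eqref{nash}. For $w_V=V^K$, the last term of \eqref{nash} is $\ls\int|h|_n|h|_{n+\ga}\,dt\ls P^2$. The weights of $Y_2$ satisfy $w_V\le V^K\omega(t)$, with $\omega=(1+t)^m$ or $\omega=T^\rho(1+T-t)^{-\rho}$. In both cases $\omega(t)(1+t)^{-\rho}$ is bounded in $L^2_t$, uniformly in $T$. Hence $\|h\|_{Y_2}\ls PW^{\rho|\ga|}=\la^{-\ka_i-d_1}$. This proves \eqref{C1}.

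For $G$ as above, \eqref{L1a} and \eqref{compact} with $n'=3$ give
\[
\int_0^\infty(1+t\la^2)^2\|\CK\CU(t)G\|\,dt\ls(1+\la^4W^{1+3|\ga|})|G|_2\ls|G|_2 .
\]
So it suffices to bound the second term of \eqref{C2} with $|S(t)|_2$ in place of $\|\CK h\|$. If $t\le T/2$ or $T\la^2\le1$, the quotient is bounded and \eqref{deposit} applies. By \eqref{source}, the remaining part is $\ls(T\la^2)^\rho\la^{-2}PT^{-\rho}$. This is at most $\la^{-\ka_i}$, since $d_0\le2(\rho-1)$.
\end{proof}

\subsection{Estimates on \texorpdfstring{$g_3$}{g3}}

\begin{lemma}\label{fluid}
If $\pa_tf=\CB f+H+S$ and $\FP S=0$, then
\begin{equation}\label{F1}
\|f\|_{Y_3}\ls\|f(0)\|_N+\|H\|_{L^1_tL^2_N}+\|S\|_{L^2_t\CD_N^*}.
\end{equation}
The same holds with any $n\ge14$ in place of $N$, and
\begin{equation}\label{F2}
\|e^{t\CB}f\|_n\ls(1+t\la^2)^{-2}\|f\|_{n+6}.
\end{equation}
\end{lemma}
\begin{proof}
By Duhamel's formula we may take $H=0$. Let $\chi=A\mathbf 1_{|v|\le R}$ with $A,R$ large. Solve $\pa_t\tilde f=(\CB-\chi)\tilde f+S$ with $\tilde f(0)=f(0)$. By Corollary~\ref{cor}, the norm of $\tilde f$ in $L^\infty_tL^2_N\cap L^2_t\CD_N$ is bounded by the right side of \eqref{F1}.

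If $|\xi|\ge1$, let $h=f-\tilde f$ and $G=\chi\tilde f$. If $|\xi|<1$, let $h=f-\tilde f^\perp$ and $G=(\chi\tilde f)^\perp+[iv\cdot\xi,\FP]\tilde f$. Since $\FP S=0$, in both cases
\[
\pa_th=\CB h+G,\qquad\|h(0)\|_\mu\ls\|f(0)\|_N,\qquad\|\br v^2G\|_\mu+\la^{-1}\|\FP G\|\ls\|\tilde f\|_{\CD_N}.
\]

We use a compensating function in the manner of Kawashima \cite{Ka}. Let $\mathsf v=v\cdot\xi/|\xi|$, let $\FP_0$ be the orthogonal projection onto $\mu$, and put $\mathsf S=i[\mathsf v,\FP+\de\FP_0]$. This operator is self-adjoint for $(\cdot,\cdot)_\mu$ and has finite rank. For $h=\FP h$, the part with $\FP$ contributes $\|(\mathsf vh)^\perp\|_\mu^2$ to $\re(i\mathsf vh,\mathsf Sh)_\mu$. This vanishes only on multiples of $\mu$, and there the part with $\FP_0$ is positive. Hence, for small $\de$ and all $h$,
\[
\re(i\mathsf vh,\mathsf Sh)_\mu\ge c\|\FP h\|^2-C\|h^\perp\|_*^2 .
\]
For small $\de'$, the functional $\mathcal E=\|h\|_\mu^2+\de'|\xi|\br\xi^{-2}(h,\mathsf Sh)_\mu$ is comparable to $\|h\|_\mu^2$. By Lemma~\ref{known}(ii),
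\[
\frac d{dt}\mathcal E+c\big(\|h^\perp\|_*^2+\la^2\|\FP h\|^2\big)\ls\|\tilde f\|_{\CD_N}\big(\|h^\perp\|_*+\la\|\FP h\|\big).
\]
Since $\|\cdot\|_{\CD_N}\ls\|\cdot\|_*$, this proves \eqref{F1}.

For $f(t)=e^{t\CB}f(0)$, \eqref{F1} in the weights $n$ and $n+3/2$ gives
\[
t\la^2\|f(t)\|_n^2\ls\la^2\int_0^t\|f\|_n^2\,d\tau\ls\|f(0)\|_{n+3/2}^2 .
\]
Four applications give \eqref{F2}.
\end{proof}

\subsection{Proof of Theorem~\ref{GE}}\label{secproof}
For $0<\beta\le3$ let $\CI_\beta=L^1_\xi\cap L^{r,\infty}_\xi$, where $3(1-1/r)=\beta$ and $L^{\infty,\infty}=L^\infty$. These spaces decrease as $\beta$ increases. The H\"older and Young inequalities, in their weak and strong forms, give
\begin{equation}\label{index}
\begin{gathered}
\la^{-c}\,\CI_\beta\subset\CI_{\beta-c}\quad(0\le c<\beta),\\
\CI_\beta*\CI_{\beta'}\subset\CI_{\beta''}\quad\text{if }\beta''<\beta+\beta'\text{ or }\beta''=\beta+\beta'<3 .
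\end{gathered}
\end{equation}
For a triple $(g_1,g_2,g_3)$, continuous in time, put $G_i(\xi)=\|\hat g_i(\xi)\|_{Y_i}$ and $G_2'(\xi)=\|\hat g_2(\xi)\|_{L^\infty_tL^2_{k_0}}$. With $\alpha=3(1-1/p)=\si+\ka$, its norm is
\begin{equation}\label{norm}
\|G_1\|_{\CI_\alpha}+\|G_2\|_{\CI_{\si-d_1}}+\|G_2'\|_{\CI_{\si-d_0}}+\|G_3\|_{\CI_\si}.
\end{equation}
Let $\CX$ be the space of sums $g_1+g_2+g_3$, normed by the infimum of \eqref{norm}. This norm dominates the one in \eqref{Global}.

\medskip\noindent{\it Step 1. Existence.}
Regard $S_1,S_2,S_3$ in \eqref{system} as given, with $\FP S_3=0$. By Lemmas~\ref{tail}, \ref{cascade} and~\ref{fluid}, and by \eqref{index}, the norm \eqref{norm} of the solution is at most a constant times
\begin{equation}\label{linear}
\big\|\,\|\widehat{g_0}\|_k+\|S_1\|_{Y_1^*}\big\|_{\CI_\alpha}+\big\|\,\|S_2\|_{Y_2^*}+\|S_3\|_{L^2_t\CD_N^*}\big\|_{\CI_\si}.
\end{equation}
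For the actual sources, $\FP S_3=0$ by the conservation laws. By \eqref{tame},
\begin{equation}\label{Q33}
\|Q(f,g)\|_{\CD_N^*}\ls\|f\|_{N-6}\|g^\perp\|_{\CD_N}+\|f^\perp\|_{\CD_N}\|g\|_{N-6}+\|\FP f\|\|\FP g\|,
\end{equation}
and $\|\FP f\|_{L^4_tL^2_v}\ls\la^{-1/2}\|f\|_{Y_3}$. Together with Lemma~\ref{bilinear}, \eqref{compare} and Minkowski's inequality, this gives, pointwise in $\xi$,
\begin{align*}
\|S_1\|_{Y_1^*}&\ls(\la^{-a\rho}G_1)*(G_1+G_2'+G_3)+G_1*G_2,\\
\|S_2\|_{Y_2^*}&\ls G_2*(G_2'+G_3),\\
\|S_3\|_{L^2_t\CD_N^*}&\ls(\la^{-1/2}G_3)*(\la^{-1/2}G_3).
\end{align*}
By \eqref{room}, the indices of the two factors add up to more than $\alpha$ in the first line, and to more than $\si$ in the second. In the third they add up to $2\si-1\ge\si$, with equality only for $\si=1$. By \eqref{index}, the source terms in \eqref{linear} are bounded by the square of \eqref{norm}. The same estimates hold for the associated symmetric bilinear map.

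For small $\ep_0$ the contraction principle gives a solution of norm $O(\ep)$, which is Lipschitz in $g_0$. Its sum $g$ is a solution of weight $k$ satisfying \eqref{Global}. By \eqref{uniq}, the sums $g^j$ of the iterates are the ordinary Picard iterates,
\begin{equation}\label{picard}
\pa_tg^{j+1}+v\cdot\na_xg^{j+1}=\CL g^{j+1}+Q(g^j,g^j),\qquad g^{j+1}(0)=g_0,\qquad g^0=0 .
\end{equation}
In particular $g$ is real and does not depend on the auxiliary parameters.

\medskip\noindent{\it Step 2. Uniqueness.}
If $\tilde g\in\CX$ is another solution, then \eqref{uniq} and the bilinear estimate give $\|g-\tilde g\|_\CX\ls\|g+\tilde g\|_\CX\|g-\tilde g\|_\CX$. So $\tilde g=g$ if $\tilde g$ is small.

Now let $g$ and $\tilde g$ both have a weight $n$ covered by Corollary~\ref{cor}, with no smallness assumed for $\tilde g$. Suppose that they agree at time $t_0$. On a short interval $[t_0,t_0+\tau]$, dominated convergence shows that both Fourier transforms are $O(\ep)$ in $L^1_\xi L^\infty_tL^2_{k_0}$ and in $L^1_\xi L^2_t\CD_n$. Corollary~\ref{cor} and \eqref{tame} then bound the norm of their difference in $L^1_\xi(L^\infty_tL^2_n\cap L^2_t\CD_n)$ by $C\ep$ times itself. So they agree on this interval, and by continuity for all time.

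\medskip\noindent{\it Step 3. Truncated data.}
Let $g^R$ be the solution with datum $\mathbf 1_{|v|\le R}\,g_0$. Let $x_j$ be the norm of $e^{-Ct}\hat g^j$ in $L^1_\xi(L^\infty_tL^2_{N+2}\cap L^2_t\CD_{N+2})$, for the corresponding iterates \eqref{picard}. Corollary~\ref{cor}, \eqref{tame} and \eqref{uniq} give $x_{j+1}\le C_R+C\ep x_j$. Hence $g^R$ has weight $N+2$. By Step 2 it is the only solution of weight $14$ with its datum.

All estimates in Step 1 are pointwise in $\xi$, and $\|\mathbf 1_{|v|>R}\,\widehat{g_0}(\xi)\|_k$ decreases to $0$. By induction and dominated convergence, each iterate converges in $L^1_\xi L^\infty_tL^2_k$ as $R\to\infty$. The iteration converges uniformly in $R$. Therefore $g^R\to g$ in this norm.

\medskip\noindent{\it Step 4. Nonnegativity.}
By Step 3 we may assume that $g$ has weight $N+2$. Let $F=\mu+g$, and take $\varpi$ from Corollary~\ref{cor} with $n=N$. The map $F\mapsto F_-$ is bounded on $\CD_N$, because $[\,\cdot\,]_V^2$ is a sum of Dirichlet forms. We have $(Q(F_+,F_+),\varpi F_-)\ge0$ and $|F_+-\mu|\le|g|$. So at each $(t,x)$, by \eqref{tame} and the smallness of $\|g\|_{k_0}$,
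\begin{align*}
-(Q(F,F),\varpi F_-)&\le\big(\CL F_-+Q(F_+-\mu,F_-)+Q(F_-,g),\ \varpi F_-\big)\\
&\le C\big(1+\|g\|_{\CD_N}^2\big)\|F_-\|_N^2 .
\end{align*}
Test \eqref{BE} with $-\varpi F_-\br{x/L}^{-4}$. This is justified by mollifying in $(t,x)$. In the transport term use $|v|/L\le1+(|v|/L)^4$. For $y(t)=\iint\varpi F_-^2\br{x/L}^{-4}dvdx$ we obtain
\[
y'\le C\big(1+\sup_x\|g\|_{\CD_N}^2\big)y+CL^{-1}\sup_x\|g\|_{N+2}^2,\qquad y(0)=0 .
\]
The coefficients are locally integrable in time. Gronwall's lemma and $L\to\infty$ give $F_-=0$. \qed

\section{Time decay in \texorpdfstring{$L^1_\xi$}{L1}}
If $G\in\CI_\si$, then $\int_{|\xi|\le R}|G|\ls R^\si\|G\|_{\CI_\si}$. Summing over dyadic annuli gives
\begin{equation}\label{heat}
\int(1+t\la^2)^{-r}|G|\,d\xi\ls(1+t)^{-\si/2}\|G\|_{\CI_\si}\qquad(r>\si/2).
\end{equation}
Splitting the integral at $|\xi|=\|G\|_{L^1}/\|G\|_{\CI_1}$ gives in the same way
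\begin{equation}\label{interp}
\|\la^{-1/2}G\|_{L^1}^2\ls\|G\|_{L^1}\|G\|_{\CI_1}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{decay}]
For $\ga<0$, take $\rho$ so close to $\rho_0$ that $\ell\ge l$. By \eqref{pointdecay} and $a\rho<\alpha$, the norms of $\hat g_1(t)$ and $\hat g_2(t)$ in $L^1_\xi L^2_l$ are $O(\ep(1+t)^{-\rho})$. For $\ga\ge0$ the same follows from \eqref{w1}. Since $\rho>\si/2$, it remains to treat $g_3$.

Let $\iota=1$ if $\si=1$, and $\iota=0$ otherwise. Define
\[
y_T(f)=\sup_{t\ge T}\|f(t)\|_{N-6}+\iota\la\|\FP f\|_{L^2(T,\infty;L^2_v)},\qquad\Phi(T)=\int y_T(\hat g_3)\,d\xi\ls\ep .
\]
Write $\hat g_3=z_1+z_2+z_3$, where the three terms are generated by $\CK h$, by $S_3\mathbf 1_{t\le T/2}$ and by $S_3\mathbf 1_{t>T/2}$.

The function $\CK h$ has fixed compact support in $v$. By \eqref{F2} and \eqref{C2}, $\|z_1(t)\|_N\le(1+t\la^2)^{-\rho}G(\xi)$ with $\|G\|_{\CI_\si}\ls\ep$. Hence $y_T(z_1)\ls(1+T\la^2)^{-\rho+\iota/2}G$. Since $\rho-\iota/2>\si/2$, \eqref{heat} gives
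\[
\int y_T(z_1)\,d\xi\ls\ep(1+T)^{-\si/2}.
\]

By \eqref{F1}, $\|z_2(T/2)\|_N$ is $O(\ep^2)$ in $\CI_\si$. After time $T/2$ the function $z_2$ evolves by $e^{t\CB}$. Apply \eqref{F2} up to time $T$, then \eqref{F1} in weight $N-6$, and then \eqref{heat}:
\[
\int y_T(z_2)\,d\xi\ls\ep^2(1+T)^{-\si/2}.
\]

By \eqref{F1}, $y_T(z_3)\ls\|S_3\|_{L^2(T/2,\infty;\CD_N^*)}$. After integration in $\xi$, the first two terms of \eqref{Q33} contribute at most $C\ep\,\Phi(T/2)$. So does the third. For $\si>1$ we estimate it in $L^\infty_t\times L^2_t$ and use $\|\la^{-1}G_3\|_{L^1}\ls\ep$. For $\si=1$ we estimate it in $L^4_t\times L^4_t$ and apply \eqref{interp} to $y_{T/2}(\hat g_3)\le G_3$. Altogether,
\[
\Phi(T)\le C\ep(1+T)^{-\si/2}+C\ep\,\Phi(T/2).
\]
Multiply by $(1+T)^{\si/2}$ and take the supremum over a bounded interval. For small $\ep_0$ the last term is absorbed, and $\Phi(T)\ls\ep(1+T)^{-\si/2}$. This proves the first bound in \eqref{rate}.

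The difference $g-g_\lin$ is obtained from \eqref{system} with the same sources and zero datum. For it, \eqref{linear} is $O(\ep^2)$. So the bounds for $g_1$, $g_2$ and $z_1$ gain a factor $\ep$. The bounds for $z_2$ and $z_3$ are already $O(\ep^2(1+T)^{-\si/2})$. This proves the second bound.
\end{proof}

By linearity, the first bound in \eqref{rate} holds for $g_\lin$ without any smallness or sign condition.

\section{Proof of Theorem~\ref{sharp}}\label{secsharp}
In this section $\ga<1$ and $k<7/2$. We first show that the energy placed on one fast shell does reach the slow velocities.

\begin{lemma}\label{lower}
There are $c,\eta>0$ with the following property. Let $V$ be large, $T\ge V^{2(1-\ga)}$, and $g_0=\varphi(x)V^{-5}\phi_V(v)$ with $0\le\hat\varphi\in L^1$. Then
\[
\|g_\lin(T)\|_{L^\infty_xL^2_v}\ge c\int_{|\xi|\le\eta/\sqrt T}\hat\varphi\,d\xi .
\]
\end{lemma}
\begin{proof}
Let $f_0=V^{-5}\phi_V$ and $f=e^{t\CB}f_0=h+z$, where $h=\CU(t)f_0$. Then $\pa_tz=\CB z+\CK h$ and $z(0)=0$. Since $|f_0|_n\sim V^{n-2}$, Lemmas~\ref{L1} and~\ref{fluid} give
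\[
\|z\|_{Y_3}\ls1,\qquad T|h(T)|_3+\int_0^\infty|h|_3\,dt\ls V^{1-\ga}\le\sqrt T .
\]
The collision invariant $\psi=|v|^2-5$ satisfies $\int v\psi\,\FP z\,dv=0$. Therefore
\[
\Big|\int(f(T)-f_0)\psi\,dv\Big|\ls|\xi|\int_0^T\big(|h|_3+|z^\perp|_3\big)dt\ls|\xi|\sqrt T .
\]
Moreover $\int f_0\psi\gtrsim1$ for large $V$, and $|f(T)|_3\ls1$. So there are fixed $R$ and $\eta$ such that $\re\int_{|v|\le R}f(T)\psi\,dv\gtrsim1$ whenever $|\xi|\sqrt T\le2\eta$.

Take a smooth $\chi\ge0$ that is supported in $|\xi|\le2\eta$ and equals $1$ on $|\xi|\le\eta$. Multiply the last inequality by $\chi(\sqrt T\xi)\hat\varphi(\xi)$ and integrate. The Fourier transform of $\chi(\sqrt T\,\cdot)$ is bounded in $L^1_x$ uniformly in $T$, so the left side is $\ls\|g_\lin(T)\|_{L^\infty_xL^2_v}$.
\end{proof}

A power tail $\br v^{-q}$ just fails to lie in $L^2_{q-3/2}$. For this reason we need a slight extension of the upper bound.

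\begin{lemma}\label{besov}
Let $k<7/2$ and $p$ be as in Theorem~\ref{GE}. Assume \eqref{small} with $\|f\|_k$ replaced by $\sup_VV^k\|f_V\|$. Then the iteration \eqref{picard} converges, and its limit satisfies \eqref{rate} with $l=0$.
\end{lemma}
\begin{proof}
Multiply each weight of $Y_1$ by $\min\{V/Z,Z/V\}^\de$, and take the supremum over $Z$ as well. For small $\de$ the new weights are uniformly admissible, so Lemmas~\ref{bilinear} and~\ref{tail} apply. The term $\sum_Vw_V(0)^2\|f_V(0)\|^2$ is now $\ls\sup_VV^{2k}\|f_V(0)\|^2$. The new norm satisfies \eqref{compare}. It controls $L^\infty_tL^2_{k_0}$, and it gives the same time decay as before with a velocity weight lower by $\de$.

Taking $Z=V$ recovers the old bounds on each single shell. This is all that Lemma~\ref{cascade} needs for $i=1$: since $k<7/2<K$, every sum over $V\ls W$ involving $f$ is a geometric series dominated by its last term. So Step 1 of Section~\ref{secproof} and the proof of Theorem~\ref{decay} apply without change.
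\end{proof}

\begin{proof}[Proof of Theorem~\ref{sharp}]
(i) Let $V$ be the largest dyadic integer with $V^{2(1-\ga)}\le T$. Take
\[
\widehat{g_0}=c_0\,\ep\,T^{\frac3{2p}}e^{-T|\xi|^2}\,V^{\frac72-k}\,V^{-5}\phi_V .
\]
Then $g_0\ge0$, and \eqref{small} holds for a small fixed $c_0$. Lemma~\ref{lower} gives
\begin{equation}\label{linlower}
\|g_\lin(T)\|_{L^\infty_xL^2_v}\gtrsim\ep\,T^{\frac3{2p}-\frac32}V^{\frac72-k}\sim\ep\,T^{-\si/2}.
\end{equation}
By \eqref{rate} the nonlinear correction is $O(\ep^2T^{-\si/2})$, and (i) follows. The bound \eqref{linlower} uses no assumption on $\si$. For $\si<0$ it shows that the linearized flow is unbounded.

(ii) Put $k=q-3/2$ and $p=\infty$. Then $k_*<k<7/2$ and $\si=3-\frac{5-q}{1-\ga}>1$. Fix $\de>0$ so small that $k\pm\de$ have the same properties. For a large dyadic $Z$, let $V_j=Z^j$ and $T_j=V_j^{2(1-\ga)}$, and take
\[
g_0=2^{-q}\ep\,e^{-|x|^2}\sum_{j\ge1}V_j^{-q}\phi_{V_j}(v).
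\]
This datum satisfies the stated pointwise bound, and its energy density is infinite because $q<5$. Theorem~\ref{GE} applies to it with weight $k-\de$. Lemma~\ref{besov} shows that the limit superior is finite, and that $g-g_\lin=O(\ep^2t^{-\si/2})$ in $L^\infty_xL^2_v$.

Consider $g_\lin(T_j)$. By Lemma~\ref{lower}, the contribution of the $j$-th term has norm at least
\[
c\,\ep\,V_j^{5-q}T_j^{-3/2}=c\,\ep\,T_j^{-\si/2}.
\]
The earlier terms have total norm $O(\ep V_{j-1}^\de)$ in weight $k+\de$. The later terms have total norm $O(\ep V_{j+1}^{-\de})$ in weight $k-\de$. In the weights $k\pm\de$, the linear decay factor at time $T_j$ is $T_j^{-\si/2}V_j^{\mp\de}$. Hence
\[
\|g(T_j)\|_{L^\infty_xL^2_v}\ge\big(c-CZ^{-\de}-C\ep\big)\,\ep\,T_j^{-\si/2},
\]
with constants independent of $Z$ and $j$. Choose $Z$ large and $\ep$ small.
\end{proof}

\end{document}
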